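\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The Aizerman and Kalman problems for delay equations of low order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study R\u asvan's problem (2004) on Lur'e systems with delays: does stability for all linear gains in a sector imply global stability for the nonlinearities in that sector? For slope-restricted nonlinearities, the setting of Kalman's conjecture, we determine exactly the orders and numbers of delays for which it does. The conjecture holds for every first-order equation with one delay. It fails for first-order equations with two delays and for second-order equations with one delay, in the latter case even when the linear equations are stable for all values of the delay. For R\u asvan's model equation $\dot x+\varphi(x)+bx(t-\tau)=0$, we prove Aizerman's conjecture in the whole open sector when $b\tau\ne1$. At $b\tau=1$ it fails, and we identify the nonlinearities for which it does. The positive results rest on explicit multipliers and on the convexity of the Hopf curve of the linear equation. The counterexamples bifurcate from a tangency between the root locus and the imaginary axis. Such a tangency also gives a scalar counterexample to the Markus--Yamabe conjecture with one delay.
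\end{abstract}

\tableofcontents

\section{Introduction}
This paper is about Lur'e systems with discrete delays:
\begin{equation}\label{lure}
\dot x(t)=\sum_{j=0}^d\mathbf A_jx(t-\tau_j)-\mathbf b\,\varphi(y(t)),\qquad y(t)=\sum_{j=0}^d\mathbf c_j^Tx(t-\tau_j).
\end{equation}
Here $x\in\R^n$, $0=\tau_0<\tau_1<\dots<\tau_d$, and $\varphi:\R\to\R$ is continuous with $\varphi(0)=0$. We call $n$ the order and $d$ the number of delays. Solutions start from continuous initial functions and need not be unique. The system is \emph{globally stable} if the origin is Lyapunov stable and every solution tends to it. A number $k$ is a \emph{Hurwitz gain} if \eqref{lure} is exponentially stable for $\varphi(y)=ky$.

The Hurwitz gains can be read off from a characteristic equation, and one would like them to govern the nonlinear system too. The two classical conditions on $\varphi$ are
\begin{align}
k_-&\le \frac{\varphi(y)}{y}\le k_+&&\text{for all }y\ne0,\label{sector}\\
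k_-&\le \frac{\varphi(y)-\varphi(y')}{y-y'}\le k_+&&\text{for all }y\ne y'.\label{slope}
\end{align}

\begin{definition}\label{def}
The linear part of \eqref{lure} has the \emph{Aizerman property} if \eqref{lure} is globally stable whenever $[k_-,k_+]$ is a compact interval of Hurwitz gains and \eqref{sector} holds. The \emph{Kalman property} is defined in the same way with \eqref{slope}.
\end{definition}

The first property implies the second. Without delays, the range of validity of the conjectures of Aizerman \cite{aizerman} and Kalman \cite{kalman} is known. The Aizerman property always holds for $n\le2$ and can fail for $n=3$. The Kalman property always holds for $n\le3$ and can fail for $n=4$; see \cite{barabanov,bernat} and the survey \cite{leonov}. Krasovskii \cite{krasovskii} showed that even a planar system can have unbounded solutions if $\varphi(y)/y$ is allowed to approach the end of the Hurwitz interval.

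For delay systems, the question was posed by R\u asvan \cite{rasvan} in the collection of unsolved problems edited by Blondel and Megretski. It has two versions. In the \emph{delay-dependent} version the delays are fixed, as in Definition~\ref{def}. In the \emph{delay-independent} version the gains are required to be Hurwitz for all values of the delays. His model case is
\begin{equation}\label{model}
\dot x(t)+\varphi(x(t))+bx(t-\tau)=0.
\end{equation}
Here the delay-independent version follows from a classical Lyapunov functional. In the delay-dependent version, the Hurwitz gains form an interval $(k_*,\infty)$, and the question is whether $\varphi(x)/x>k_*$ is enough for global stability.

Several partial answers are known. Altshuller \cite{altshuller} used Popov's criterion to confirm Aizerman's conjecture for a class of second-order retarded equations, and Gil' \cite{gil} confirmed it for equations with a positive Green function. Methods that also admit time-varying coefficients lead to conditions of $3/2$-type, see \cite{liz}, which stop short of the Hurwitz boundary. In the control literature the delay is usually placed at the input of a rational plant. For that class, the multiplier constructions of \cite{zhang1,zhang2} indicate that Kalman's conjecture holds up to order two. The reference \cite{heath} then found a third-order plant for which a phase condition at harmonic frequencies excludes all Zames--Falb multipliers, and for which simulations show an oscillation. To our knowledge, neither the delay-dependent problem for \eqref{model} nor the lowest order at which \eqref{lure} can lose the Kalman property has been determined.

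We settle both questions. The answer to the first is positive unless $b\tau=1$, where a phenomenon like Krasovskii's occurs (Theorem~\ref{thm:open}). The answer to the second is that, for $d\ge1$,
\[
\text{all systems \eqref{lure} have the Kalman property}\quad\Longleftrightarrow\quad n=d=1
\]
(Theorems~\ref{thm:first} and~\ref{thm:counter}). For $n=d=1$, we also prove the Aizerman property when the two weights in the output do not have opposite signs. The Aizerman property for opposite signs is not decided here.

For the positive results we use the multipliers of Popov \cite{popov,halanay} and of O'Shea, Zames and Falb \cite{oshea,zames}. These tools are classical, and particular cases such as $\dot x=-\varphi(x(t-\tau))$ can be read off from a Popov plot. What is new is a choice of multipliers that reaches both ends of the Hurwitz interval for every first-order equation. The counterexamples are obtained by perturbation from a critical linear system, an approach used for ordinary differential equations in \cite{willems,leonov}. The role of higher harmonics is the one identified in \cite{heath}.

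\subsection{Overview}
Section~\ref{sec:prelim} describes the stability region of the linear first-order equation and gives the multiplier criterion. Section~\ref{sec:first} states the positive results and proves Theorem~\ref{thm:first}. The open sector needs separate arguments, and Theorem~\ref{thm:open} is proved in Section~\ref{sec:open}. Section~\ref{sec:counter} contains the counterexamples, including the one to the Markus--Yamabe conjecture.

\section{The stability region and multipliers}\label{sec:prelim}
After rescaling time and $\varphi$, a system with $n=d=1$ reads
\begin{equation}\label{first}
\dot x(t)+a_0x(t)+b_0x(t-1)+\varphi(y(t))=0,\qquad y(t)=c_0x(t)+c_1x(t-1).
\end{equation}
We may assume that $(c_0,c_1)\ne(0,0)$. The characteristic function for the gain $k$ is
\[
\Delta_k(s)=s+a_0+b_0e^{-s}+kN(s),\qquad N(s)=c_0+c_1e^{-s}.
\]

\subsection{The linear equation}
By a theorem of Hayes \cite{hayes,hale}, all roots of $s+a+be^{-s}$ have negative real part if and only if $(a,b)$ belongs to
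\[
\Omega=\{a>-1,\ -a<b<\psi(a)\},\qquad \psi(-\theta\cot\theta)=\frac{\theta}{\sin\theta},\quad\theta\in(0,\pi).
\]
We set $\psi(-1)=1$. The boundary of $\Omega$ consists of the ray $\partial_Z=\{a+b=0,\ a\ge-1\}$ and the \emph{Hopf curve} $\partial_H=\{b=\psi(a),\ a>-1\}$. For $\theta\in(0,\pi)$, the numbers $\pm i\theta$ are roots only at the point of $\partial_H$ with parameter $\theta$. There they are simple, and all other roots have negative real part.

\begin{lemma}\label{lem:psi}
On $(-1,\infty)$ we have $\frac12<\psi'<1$ and $\psi''>0$. In particular, $b<a+2$ on $\Omega\cup\partial_H$.
\end{lemma}
\begin{proof}
The function $a=-\theta\cot\theta$ has positive derivative, and
\[
\psi'(a)=\frac{\sin\theta-\theta\cos\theta}{\theta-\sin\theta\cos\theta}=\frac{\int_0^\theta t\sin t\,dt}{\int_0^\theta2\sin^2t\,dt}.
\]
This is a weighted mean over $(0,\theta)$ of the strictly increasing function $t/(2\sin t)$, so its derivative is positive. Its limits at $\theta=0$ and $\theta=\pi$ are $\frac12$ and $1$.
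\end{proof}

\subsection{A multiplier criterion}
Let $(k_1,k_2)$ be an open interval of Hurwitz gains that contains $[k_-,k_+]$. At most one endpoint is infinite, because $\Omega$ contains no line. We put $E_j=\Delta_{k_j}$ if $k_j$ is finite, $E_1=-N$ if $k_1=-\infty$, and $E_2=N$ if $k_2=\infty$. A \emph{multiplier} is a function
\[
M(s)=m_0+qs+m_1(1-e^{-s}),\qquad q\in\R,
\]
with either $m_0>0$ and $m_1\ge0$, or $m_0=m_1=0$ and $q\ne0$.

The following is a form of the criteria in \cite{popov,zames}. We include a proof, since we need a non-strict inequality whose data may be critical. The continuation step is that of \cite{megretski}.

\begin{proposition}\label{prop:mult}
Let $\{E,E'\}=\{E_1,E_2\}$, and suppose that a multiplier $M$ satisfies
\begin{equation}\label{fdi}
\re\big[M(i\omega)E(i\omega)\overline{E'(i\omega)}\big]\ge0\qquad\text{for all }\omega\in\R.
\end{equation}
Then \eqref{first} is globally stable under \eqref{slope}. If $m_1=0$, it is globally stable under \eqref{sector}.
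\end{proposition}
\begin{proof}
We first reduce to $m_0>0$. If $m_0=0$, choose finite $k_1'\in(k_1,k_-)$ and $k_2'\in(k_+,k_2)$, and put $\Pi=\Delta_{k_2'}(i\omega)\overline{\Delta_{k_1'}(i\omega)}$. Then $\im\Pi$ is a constant multiple of $\im(E\overline{E'})$, so $\omega\im\Pi$ does not change sign. We have $\re\Pi>0$ for large $|\omega|$. We also have $\re\Pi>0$ wherever $\im\Pi=0$, in particular at $\omega=0$, since otherwise $\Delta_k(i\omega)=0$ for some $k\in[k_1',k_2']$. Hence $\omega\im\Pi$ is bounded away from zero on the compact set $\{\re\Pi\le0\}$. A multiplier $1+q's$, with $q'$ large and of the right sign, therefore works for $(k_1',k_2')$.

Now let $m_0>0$. Let $\mathcal F$ be the convex class of nonlinearities defined by \eqref{slope}, or by \eqref{sector} if $m_1=0$. We write $E(\partial)$ for the operator with symbol $E$ and $\|\cdot\|$ for the norm of $L^2(\R)$. Consider
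\begin{equation}\label{forced}
\Delta_0(\partial)x+\varphi(y)=f,\qquad y=N(\partial)x,\qquad\varphi\in\mathcal F.
\end{equation}

\emph{An a priori estimate.} Suppose that $x\in H^1(\R)$. Since $k_-$ is Hurwitz, $\|x\|_{H^1}\le C(\|f\|+\|y\|)$. Moreover, $E_j(\partial)x=\varepsilon_jf+r_j(y)$. Here $\varepsilon_j=1$ and $r_j(y)=k_jy-\varphi(y)$ for finite $k_j$, while $\varepsilon_j=0$ and $r_j(y)=(-1)^jy$ otherwise. Multiply \eqref{fdi} by $|\hat x(\omega)|^2$, integrate, and apply Plancherel's theorem. Up to errors bounded by $C\|f\|(\|f\|+\|y\|)$, the three terms of $M$ contribute as follows.
\begin{itemize}
\item The term $m_0$ gives $m_0\int r_1(y)r_2(y)\,dt\le-c_*\|y\|^2$, with $c_*>0$.
\item The function $\re[i\omega E\overline{E'}]$ is a constant multiple of $\re[i\omega N\overline{\Delta_0}]$. The term $qs$ thus gives a multiple of $\int\dot y\,\varphi(y)\,dt=0$.
\item The term with $m_1$ gives $-m_1\int\rho(y(t))\,[\tilde\rho(y(t))-\tilde\rho(y(t-1))]\,dt$, where $\{\rho,\tilde\rho\}=\{-r_1,r_2\}$. Under \eqref{slope} both functions are nondecreasing and Lipschitz. With $U(y)=\int_0^y\rho\,d\tilde\rho$, the integrand is at least $U(y(t))-U(y(t-1))$, whose integral is zero. This contribution is therefore nonpositive.
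\end{itemize}
It follows that $\|x\|_{H^1}\le C_0\|f\|$ and $\|y\|\le C_0\|f\|$, with $C_0$ independent of $\varphi\in\mathcal F$.

\emph{Continuation.} Call $\varphi\in\mathcal F$ good if every solution of \eqref{forced} with $f\in L^2$ that vanishes for $t\le0$ lies in $H^1(\R)$. The function $k_-y$ is good. If $\varphi$ is good, we may cut $f$ off at a time $T$ and continue the solution. This gives $\|y\|_{L^2(0,T)}\le C_0\|f\|_{L^2(0,T)}$ for every locally square integrable $f$. Let $\tilde\varphi\in\mathcal F$ satisfy $|\tilde\varphi(y)-\varphi(y)|\le|y|/(2C_0)$. Treating the difference as part of the forcing, we get $\|y\|_{L^2(0,T)}\le2C_0\|f\|$ for the solutions with $\tilde\varphi$. Then $y\in L^2$, and $x\in H^1$ because $k_-$ is Hurwitz. So $\tilde\varphi$ is good, and finitely many such steps show that every $\varphi\in\mathcal F$ is good.

Finally, let $x$ solve \eqref{first}, and let $\chi$ be smooth with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Then $\chi x$ solves \eqref{forced} with $f$ supported in $[0,2]$. By Gronwall's inequality, $\|f\|\le C\max_{[-1,0]}|x|$. The bound on $\|\chi x\|_{H^1}$ gives both stability and convergence.
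\end{proof}

\subsection{Notation}\label{sec:notation}
Given a point $(a,b)=(-\omega_0\cot\omega_0,\omega_0/\sin\omega_0)$ of $\partial_H$, we write $\Delta(s)=s+a+be^{-s}$ and
\[
p=1+a,\quad u=a+b=\omega_0\tan\tfrac{\omega_0}2,\quad v=b-a=\omega_0\cot\tfrac{\omega_0}2,\quad\kappa=\frac{v(b-1)}{u(b+1)}.
\]
Then $b>1$, $p>0$, $0<v<2$ and $uv=\omega_0^2$. Also $\kappa\in(0,1)$, since $1-\kappa=2bp/(u(b+1))$. Along $\partial_H$,
\begin{equation}\label{deriv}
\frac{du}{d\omega_0}=\frac{\omega_0(b+1)}v,\qquad\frac{dv}{d\omega_0}=-\frac{\omega_0(b-1)}u,
\end{equation}
so $\partial_H$ has slope $-\kappa$ in the $(u,v)$-plane. For a frequency $\omega$ we put $\vartheta=\omega/2$ and
\[
\xi=\omega\sin\vartheta-u\cos\vartheta,\qquad\eta=\omega\cos\vartheta-v\sin\vartheta,\qquad B=\omega(\eta\cos\vartheta+\kappa\xi\sin\vartheta),
\]
so that $e^{i\vartheta}\Delta(i\omega)=-\xi+i\eta$. We abbreviate
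\[
\langle M,E'\rangle=\re\big[M(i\omega)\Delta(i\omega)\overline{E'(i\omega)}\big].
\]
This is even in $\omega$, so we only consider $\omega>0$. For $\omega>\pi$, we let $\tilde\omega\in[0,\pi]$ be the number with $\cos\tilde\omega=\cos\omega$.

\section{Main results in the case of first order and one delay}\label{sec:first}

\begin{thm}\label{thm:first}
Every equation \eqref{first} has the Kalman property. If $c_0c_1\ge0$, it has the Aizerman property.
\end{thm}

The second statement covers both $\varphi(x(t))$ and $\varphi(x(t-1))$. For \eqref{model} we can also remove the uniform margin. Take $\tau=1$. The Hurwitz gains are then the numbers $k>k_*$, where
\[
k_*=-b\quad\text{for }b\le1,\qquad k_*=\psi^{-1}(b)\quad\text{for }b>1.
\]

\begin{thm}\label{thm:open}
Let $\tau=1$, and let $\varphi$ be continuous with $\varphi(0)=0$ and $\varphi(x)/x>k_*$ for $x\ne0$. Put $g(x)=\varphi(x)-k_*x$ and $\Phi(x)=\int_0^xg$.
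\begin{enumerate}
\item If $b\ne1$, then \eqref{model} is globally stable.
\item If $b=1$, then \eqref{model} is globally stable if and only if $\Phi+|g|$ is unbounded on both $(0,\infty)$ and $(-\infty,0)$. Otherwise it has an unbounded solution.
\end{enumerate}
\end{thm}

For instance, $\dot x=x(t)-x(t-1)-x(t)e^{-x(t)^2}$ lies in the open Hurwitz sector and has unbounded solutions.

To prove Theorem~\ref{thm:first}, we take $(k_1,k_2)$ maximal. It corresponds to an open segment or ray in $\Omega$. The main case is that one end lies on $\partial_H$, and we assume this in Sections~\ref{sec:hopf}--\ref{sec:zf}. We then take $E=\Delta$ and write the other end as
\[
E'(s)=\varepsilon s+a'+b'e^{-s},\qquad u'=a'+b',\qquad v'=b'-a'.
\]
That end cannot lie on $\partial_H$, because $\psi$ is convex. So either $\varepsilon=1$ and $u'=0$, or $\varepsilon=0$ and $(a',b')$ is the direction of a ray in $\Omega$. In the latter case $a'\ge|b'|$ by Lemma~\ref{lem:psi}. In both cases $u'\ge0$.

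\subsection{An inequality at a Hopf point}\label{sec:hopf}
The next lemma comes from applying the convexity of $\psi$ at half the frequency.

\begin{lemma}\label{lem:B}
For all $\omega$ we have $B\ge(1-\kappa)\eta^2$.
\end{lemma}
\begin{proof}
By continuity we may assume that $\sin\vartheta\ne0$. Put $Q=\omega\cot\vartheta$. Then
\[
\eta=(Q-v)\sin\vartheta,\qquad B=\big[Q(Q-v)+\kappa(\omega^2-uQ)\big]\sin^2\vartheta.
\]
Using $uv=\omega_0^2$ and $v-\kappa u=2\kappa u/(b-1)$, we find
\[
B-(1-\kappa)\eta^2=\kappa\big[Q^2+\omega^2-L(Q)\big]\sin^2\vartheta,
\]
where
\[
L(Q)=v^2+\omega_0^2+\Big(2v-\frac{2u}{b-1}\Big)(Q-v).
\]
As $\omega$ runs through $(0,2\pi)$, $Q$ decreases from $2$ to $-\infty$, and
\[
Q^2+\omega^2=\frac{4\vartheta^2}{\sin^2\vartheta}=\Psi(Q),\qquad\Psi(Q):=4\psi(-Q/2)^2.
\]
By Lemma~\ref{lem:psi}, $\Psi$ is convex and decreasing. By \eqref{deriv}, $L$ is its tangent at $Q=v$. This proves the claim for $\omega<2\pi$. If $\omega>2\pi$ and $Q<2$, then $Q^2+\omega^2>\Psi(Q)\ge L(Q)$. If $Q\ge2$, then $L(Q)\le L(2)\le\Psi(2)=4\le Q^2$.
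\end{proof}

\subsection{Popov multipliers}
\begin{lemma}\label{lem:popov}
If $v'\ge0$ or $c_0c_1\ge0$, then \eqref{fdi} holds for a multiplier with $m_1=0$.
\end{lemma}
\begin{proof}
Put $d_u=\varepsilon u-u'$, $d_v=\varepsilon v-v'$ and
\[
m_0=\kappa d_u+d_v,\qquad q=\frac{d_u}u-\frac{\kappa d_v}v,\qquad\mu=\frac{d_u^2}u+\frac{d_v^2}v.
\]
The segment leaves the Hopf point in the direction $-(d_u,d_v)\ne0$ of the $(u,v)$-plane, and it lies below $\partial_H$. Hence $m_0\ge0$. Also $(m_0,q)\ne(0,0)$, so $M=m_0+qs$ is a multiplier.

From $e^{i\vartheta}E'(i\omega)=\varepsilon(-\xi+i\eta)-d_u\cos\vartheta+id_v\sin\vartheta$ we get
\[
\Delta\overline{E'}=\varepsilon(\xi^2+\eta^2)+d_u\xi\cos\vartheta+d_v\eta\sin\vartheta+i(d_v\xi\sin\vartheta-d_u\eta\cos\vartheta).
\]
In the real part, substitute $u\cos\vartheta=\omega\sin\vartheta-\xi$ and $v\sin\vartheta=\omega\cos\vartheta-\eta$. Since $m_0d_u/u-qd_v=\kappa\mu$ and $m_0d_v/v+qd_u=\mu$, this gives
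\[
\langle M,E'\rangle=\mu B+m_0\Big(\frac{u'}u\xi^2+\frac{v'}v\eta^2\Big).
\]
By Lemma~\ref{lem:B} and $u'\ge0$, it is enough to show that
\[
\Theta:=(1-\kappa)\mu v+m_0v'\ge0.
\]
This is clear if $v'\ge0$. So let $v'<0$ and $c_0c_1\ge0$. If $\varepsilon=0$, then $b'\ge0$, hence $u'\ge|v'|$, and
\[
\Theta=(1-\kappa)\frac{v\,u'^2}{u}+\kappa|v'|(u'-|v'|)\ge0.
\]
If $\varepsilon=1$, then $d_u=u$ and $\Theta=(v-\kappa d_v)(u+d_v)$. The vector $(d_u,d_v)$ is parallel to $(c_0+c_1,c_1-c_0)$, so $|d_v|\le u$. As $\kappa u<v$, both factors are nonnegative.
\end{proof}

\subsection{Multipliers for slope-restricted nonlinearities}\label{sec:zf}
In the cases not covered by Lemma~\ref{lem:popov} we have $b'<0$. With $N_0(s)=1-e^{-s}$, we can then write
\begin{equation}\label{Eprime}
E'=\varepsilon s+\alpha+\beta N_0,\qquad\alpha\ge0,\quad\beta>0,\quad\varepsilon\alpha=0.
\end{equation}
Put $S=\sin\omega$, $D=1-\cos\omega$ and $\Delta(i\omega)=A+iI$, so that
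\[
A=u-bD=b(\cos\omega-\cos\omega_0),\qquad I=\omega-bS.
\]
The function
\[
K=\omega^2-\omega_0^2+2A
\]
is nonnegative. Indeed, $K(\omega_0)=0$, the derivative $K'=2I$ has the sign of $\omega-\omega_0$ on $(0,\pi)$, and $K(\omega)\ge K(\tilde\omega)$ for $\omega>\pi$.

We attach one multiplier to each of the three terms in \eqref{Eprime}:
\[
M_s=\omega_0^2+ps,\qquad M_1=p-s,\qquad M_N=N_0+u-s.
\]
Since $N_0(i\omega)=D+iS$ and $\Delta\overline{N_0}=(\omega S-vD)+i(\omega D-uS)$, expansion gives
\begin{align}
\langle M_1,1\rangle&=pA+\omega I=\tfrac12\big(K+|\Delta|^2\big),\label{F11}\\
\langle M_N,N_0\rangle&=DK,\nonumber\\
\langle M_1,N_0\rangle+\langle M_N,1\rangle&=DK+|\Delta|^2,\nonumber\\
J:=\langle M_s,s\rangle&=p\omega^2A+\omega_0^2\omega I=u(b+1)B,\nonumber\\
X:=\langle M_s,N_0\rangle+\langle M_N,s\rangle&=vD(\omega^2-\omega_0^2)+2\omega SA=vDK+4A\eta\sin\vartheta.\nonumber
\end{align}

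\begin{lemma}\label{lem:zf}
If $E'$ has the form \eqref{Eprime}, then \eqref{fdi} holds for $M=\varepsilon M_s+\alpha M_1+\beta M_N$.
\end{lemma}
\begin{proof}
We have $m_0=\varepsilon\omega_0^2+\alpha p+\beta u>0$ and $m_1=\beta>0$. If $\varepsilon=0$, the first three identities give the result. If $\varepsilon=1$, then
\[
\langle M,E'\rangle=J+\beta X+\beta^2DK,
\]
and $J\ge0$ by Lemma~\ref{lem:B}. It remains to show that $X\ge-2\sqrt{JDK}$.

For $\omega\le\pi$, both $A$ and $\eta$ have the sign of $\omega_0-\omega$, so $X\ge0$. For $\omega>\pi$ and $SA\ge0$, it is also clear that $X\ge0$. Two cases remain, both with $\omega>\pi$.

If $S>0>A$, then $\omega>2\pi$. Moreover $-A=\frac12vD-u(1-\frac12D)\le\frac12vD$, so $X\ge vD(\omega^2-\omega_0^2-\omega)\ge0$.

If $S<0<A$, then $J\ge p\omega^2A$ and $X\ge2\omega SA$. Since $S^2\le2D$, it is enough to check that $2A\le pK$. For $p\ge1$, this follows from $K\ge2A$. For $p<1$, we have $\omega_0<\pi/2$ and hence $K>4$, while $A\le u=2p-2+v<2p$.
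\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:first}}
If one end of the segment lies on $\partial_H$, the theorem follows from Proposition~\ref{prop:mult} and Lemmas~\ref{lem:popov} and~\ref{lem:zf}. The two ends cannot both lie on $\partial_Z$, since $a+b>0$ in between. We are left with a ray that starts at a point $(a_*,-a_*)\in\partial_Z$ and has a direction $(a',b')$ with $a'\ge|b'|$ and $a'+b'>0$. We prove the Aizerman property in this case.

Suppose that $a_*>0$. Then $a>|b|$ on the open ray. Under \eqref{sector}, a solution satisfies $\dot x=-a(t)x-b(t)x(t-1)$ with $(a(t),b(t))$ in a compact part of the ray. For small $\gamma>0$ we have $a(t)-\gamma>|b(t)|e^\gamma$. Therefore $|x(t)|e^{\gamma t}$ never exceeds its maximum over $[-1,0]$.

Suppose that $a_*\le0$, and take $E=s+a_*N_0$, $E'=a'+b'e^{-s}$. Then $\im(E\overline{E'})=\omega j(\omega)$, where
\[
j(\omega)=a'+b'\cos\omega+a_*(a'+b')\frac{\sin\omega}\omega.
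\]
A zero of $j$ in $(0,\pi)$ would give a point of $\partial_H$ on the line through the ray. That point has $a+b>0$, so it would lie on the open ray, which is impossible. The values $j(0)=(1+a_*)(a'+b')$ and $j(\pi)=a'-b'$ are nonnegative. They are not both zero, because $b<a+2$ on $\Omega$. Hence $j\ge0$ on $[0,\pi]$, and $j(\omega)\ge j(\tilde\omega)\ge0$ for $\omega>\pi$. So \eqref{fdi} holds with $M=-s$. \qed

\section{Proof of Theorem~\ref{thm:open}}\label{sec:open}
We have $xg(x)>0$ for $x\ne0$. Consequently, all solutions are global and $\max_{[-1,2]}|x|\le C\max_{[-1,0]}|x|$. If a solution is bounded, then $x$ and $\dot x$ are uniformly continuous on $[1,\infty)$. If in addition $\int^\infty xg(x)\,dt<\infty$, then $x(t)\to0$.

\subsection{The case $b>1$}
Here $(a,b)=(k_*,b)$ lies on $\partial_H$, and the equation is $\Delta(\partial)x=-g(x)$. Fix $T\ge2$ and $\delta>0$, and let $\chi$ be the cutoff from the proof of Proposition~\ref{prop:mult}. Let $x^\delta=\chi x$ for $t\le T$, and continue $x^\delta$ for $t>T$ as a solution of the stable equation $\Delta(\partial)x^\delta=-\delta x^\delta$. Then $x^\delta\in H^1(\R)$. For $w=\Delta(\partial)x^\delta$, the identity \eqref{F11} and $K\ge0$ give
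\[
\int_\R w\,(px^\delta+\dot x^\delta)\,dt\ge\frac12\int_\R w^2\,dt.
\]
Splitting the integrals at $t=2$ and $t=T$, we obtain
\begin{equation}\label{tail}
\int_2^T\Big(\frac12g(x)^2+p\,xg(x)\Big)dt+\Phi(x(T))+p\delta\int_T^\infty(x^\delta)^2dt\le\rho+\frac\delta2x(T)^2.
\end{equation}
The constant $\rho$ depends only on $x|_{[-1,2]}$, and it tends to zero with the initial function.

The Laplace transform of $x^\delta(T+\cdot)$ is $Z_T(s)/(\Delta(s)+\delta)$, where
\[
Z_T(s)=x(T)-b\int_{-1}^0e^{-s(\theta+1)}x(T+\theta)\,d\theta.
\]
Put $z(T)=Z_T(i\omega_0)$, and note that $\Delta'(i\omega_0)=p+i\omega_0$. We apply Plancherel's theorem, substitute $\omega=\omega_0+\delta r$, and use Fatou's lemma:
\[
\liminf_{\delta\to0}\,p\delta\int_T^\infty(x^\delta)^2dt\ge\frac p\pi|z(T)|^2\int_\R\frac{dr}{(1-\omega_0r)^2+p^2r^2}=|z(T)|^2.
\]
So \eqref{tail} yields, for all $T\ge2$,
\begin{equation}\label{zbound}
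|z(T)|^2+\int_2^T\Big(\frac12g(x)^2+p\,xg(x)\Big)dt\le\rho.
\end{equation}

The function $z$ satisfies $\dot z=i\omega_0z-g(x)$; it is the coordinate of the solution along the critical eigenspace. All other roots of $\Delta$ lie in a half-plane $\re s<-\gamma<0$. The spectral decomposition in the variation-of-constants formula \cite[Chapter 7]{hale} therefore gives
\[
\Big|x(t)-2\re\frac{z(t)}{p+i\omega_0}\Big|\le C\max_{[1,2]}|x|+C\int_2^te^{-\gamma(t-s)}|g(x(s))|\,ds.
\]
By \eqref{zbound}, $x$ is bounded, and $\sup|x|$ tends to zero with the initial function. Since $\int^\infty xg(x)\,dt<\infty$, the solution tends to zero.

\subsection{The case $b\le1$}
The equation is now $\dot x=b(x(t)-x(t-1))-g(x)$. For $b\le0$, the functional $\frac12x^2+\frac{|b|}2\int_{t-1}^tx^2$ has derivative at most $-xg(x)$, which gives global stability.

Let $0<b\le1$. For $t\ge1$, put
\[
V(t)=\Phi(x(t))+\frac b2\int_{t-1}^t(s-t+1)\dot x(s)^2ds.
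\]
Since $g(x)=b\int_{t-1}^t\dot x\,ds-\dot x$, we find
\[
\dot V=-(1-b)\dot x(t)^2-\frac b2\int_{t-1}^t(\dot x(t)-\dot x(s))^2ds.
\]
This proves Lyapunov stability. For a bounded solution, the last integral is integrable and uniformly continuous in $t$, so it tends to zero. Every limit of translates of $x$ is then a bounded solution with constant derivative. It is therefore constant, and hence zero. It remains to decide when all solutions are bounded.

If $b<1$, then $\dot x\in L^2(1,\infty)$. The function $z=x-b\int_{t-1}^tx\,ds$ thus satisfies $|z-(1-b)x|\le C$ for $t\ge2$, and $\dot z=-g(x)$. When $|z|>C$, the signs of $x$ and $z$ agree, so $|z|$ decreases. Hence $z$ and $x$ are bounded.

Let $b=1$. From $\int_{t-1}^t\dot x^2ds\le4V(t)+4V(t-\frac12)$ we get $|x(t)-x(t-1)|\le C$ for $t\ge2$. If $\Phi$ is unbounded on $(0,\infty)$, the bound on $V$ bounds $x$ from above. If $g$ is unbounded there, then $g>C$ at arbitrarily large levels, and $x$ cannot cross such a level upwards. The negative half-line is treated in the same way.

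Conversely, suppose that $g\le L$ and $\Phi\le L$ on $(0,\infty)$; the other half-line is symmetric. Take $x(t)=\ell(t+2)$ on $[-1,0]$, with $\ell$ so large that $L+8L/\ell<\ell/2$. The function $w=\ell-\dot x$ vanishes on $[-1,0)$ and satisfies
\[
w(t)=g(x(t))+\int_{t-1}^tw\,ds\qquad\text{for }t\ge0.
\]
As long as $w\le\ell/2$, the solution is positive and increasing. Hence $w\ge0$ and
\[
U(t):=\int_{t-1}^t(s-t+1)w(s)\,ds=\int_0^tg(x(s))\,ds\le\frac{2L}\ell.
\]
With $U=0$ for $t\le0$, we obtain
\[
w(t)\le L+2U(t)+2U(t-\tfrac12)\le L+8L/\ell<\ell/2.
\]
This bound holds at $t=0$ and therefore persists. So $\dot x>\ell/2$ for all $t\ge0$. \qed

\section{Main results in the case of higher order or several delays}\label{sec:counter}
In this section we write $c=2/\pi=\psi'(0)$. By a \emph{periodic counterexample} we mean a function $\varphi\in C^\infty$ with $\varphi(0)=0$, whose derivative takes values in a compact interval of Hurwitz gains, and for which the system has a nonconstant periodic solution.

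\begin{thm}\label{thm:counter}
\begin{enumerate}
\item[(a)] For the equation
\begin{equation}\label{exa}
\ddot x+(1+\nu)\dot x+\dot x(t-\tau)+x+\varphi\big(x-\dot x-\dot x(t-\tau)\big)=0,\qquad\nu>0,
\end{equation}
every $k\in(-1,1)$ is a Hurwitz gain for every $\tau\ge0$. For $\tau=\pi$ and suitable $\nu>0$, there is a periodic counterexample with $|\varphi'|\le\frac12$.
\end{enumerate}
For every sufficiently small $\sigma>0$, each of the following systems has a periodic counterexample for some $a$ close to zero.
\begin{enumerate}
\item[(b)] The first-order equation with two delays
\[
\dot x+ax+\tfrac\pi2x(t-1)+\varphi\big(x(t-\sigma)+cx(t-1)\big)=0.
\]
\item[(c)] The planar system with one delay and an undelayed output
\[
\dot x+ax+\tfrac\pi2x(t-1)+\varphi(y)=0,\qquad\sigma\dot y+y=x+cx(t-1).
\]
\item[(d)] The third-order plant with an input delay
\[
\dddot x+\ddot x+(1+a)\dot x+x+\varphi\big((\ddot x+\dot x+2x)(t-\sigma)\big)=0.
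\]
\end{enumerate}
\end{thm}

Item (a) answers the delay-independent problem in the negative in order two. Item (d) gives a proof of the failure in order three that was indicated numerically in \cite{heath}, with a different plant. It also shows that an arbitrarily small delay destroys the third-order theorem of \cite{barabanov}. Adding decoupled stable equations and zero coefficients to (a) and (b), and using Theorem~\ref{thm:first}, we obtain the classification.

\begin{corollary}
Let $d\ge1$. All systems \eqref{lure} of order $n$ with $d$ delays have the Kalman property if and only if $n=d=1$.
\end{corollary}

Theorem~\ref{thm:first} depends on the nonlinearity being a function of one linear output. For planar ordinary differential equations no such structure is needed: if there is an equilibrium and all Jacobians are Hurwitz, the system is globally stable \cite{fessler,gutierrez}. The analogue of this Markus--Yamabe theorem is false for scalar delay equations.

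\begin{thm}\label{thm:my}
There is an $f\in C^\infty(\R^2)$ with $f(0,0)=0$, whose gradient takes values in a compact subset of $\Omega$, such that $\dot x+f(x(t),x(t-1))=0$ has a nonconstant periodic solution.
\end{thm}

Both theorems follow from one bifurcation lemma, which we prove first.

\subsection{Periodic solutions near a tangency}
Let $\Delta(s,\nu)$ and $N(s)$ be real quasi-polynomials, that is, finite sums of polynomials times factors $e^{-\tau s}$ with $\tau\ge0$. We suppose that $\Delta$ is affine in $\nu$, that its term of highest degree is undelayed and independent of $\nu$, and that $N$ has lower degree. Put $R=\Delta/N$ and $G=N/\Delta(\cdot,0)$.

\begin{assumption}\label{ass}
The only roots of $\Delta(\cdot,0)$ on the imaginary axis are simple roots $\pm i\omega_0$ with $\omega_0>0$, and $N(i\omega_0)\ne0$. Moreover,
\[
\re R_s(i\omega_0,0)=0,\qquad\varrho:=\im R_\nu(i\omega_0,0)>0.
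\]
\end{assumption}

The root of $\Delta(\cdot,0)+kN$ at $i\omega_0$ moves with velocity $-1/R_s$ as $k$ varies. The equality in Assumption~\ref{ass} therefore says that the root locus is tangent to the imaginary axis.

Let $\mathbb T=\R/2\pi\mathbb Z$, and write $[\,\cdot\,]$ for the mean over $\mathbb T$. Let $T_m$ be the Chebyshev polynomial, so that $T_m(\cos\theta)=\cos m\theta$. For $m\ge2$, fix a smooth compactly supported function $g_m$ that equals $T_m-T_m(0)$ on $[-2,2]$.

\begin{lemma}\label{lem:bif}
Suppose that Assumption~\ref{ass} holds. Let $m\ge2$, and let $\mathcal H:C(\mathbb T)\times(0,\infty)\to C(\mathbb T)$ be continuous and bounded on bounded sets. Put
\[
\Lambda=m\im G(im\omega_0)+2\big[\mathcal H(\cos,\omega_0)\sin\big].
\]
For every small $\delta>0$, there are $\omega=\omega_0+O(\delta^2)$, $\nu=\delta^2\Lambda/\varrho+o(\delta^2)$ and a $2\pi$-periodic function $x(\theta)$ such that
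\[
\Delta(\omega\partial_\theta,\nu)x+\delta g_m(y)+\delta^2\mathcal H(y,\omega)=0,\qquad y=N(\omega\partial_\theta)x=\cos\theta+O(\delta).
\]
\end{lemma}
\begin{proof}
At $(\omega_0,0)$, the $\omega$-derivative of $R(i\omega,\nu)$ is real and nonzero, and the $\nu$-derivative has imaginary part $\varrho$. So $\zeta=R(i\omega,\nu)\in\mathbb C$ can be used as a local coordinate in place of $(\omega,\nu)$, and
\begin{equation}\label{zeta}
\im\zeta=\varrho\nu+O(|\zeta|^2).
\end{equation}
For small $\zeta$ and integers $j\ne\pm1$, the numbers $G_j=N(ij\omega)/\Delta(ij\omega,\nu)$ are defined, and $|G_j|\le C/(1+|j|)$.

For real $w\in C(\mathbb T)$, put $y=\cos\theta+w$ and $\mathcal N=\delta g_m(y)+\delta^2\mathcal H(y,\omega)$. Let $\mathcal N_j$ be the Fourier coefficients of $\mathcal N$, and consider the map
\[
(w,\zeta)\mapsto\Big(-\sum_{j\ne\pm1}G_j\mathcal N_je^{ij\theta},\ -2\mathcal N_1\Big).
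\]
It is continuous, and its values are $O(\delta)$ in $H^1(\mathbb T)\times\mathbb C$. For small $\delta$, it is therefore a compact self-map of a fixed small ball in $C(\mathbb T)\times\mathbb C$. By Schauder's theorem it has a fixed point. We obtain a real solution $x$ by setting $x_1=\overline{x_{-1}}=1/(2N(i\omega))$ and $x_j=-\mathcal N_j/\Delta(ij\omega,\nu)$ for $j\ne\pm1$.

At the fixed point, $\mathcal N=\delta(\cos m\theta-T_m(0))+O(\delta^2)$ uniformly, so $\zeta=O(\delta^2)$. To find $\nu$, we compute $[\mathcal Ny']$ in two ways. Since $[g_m(y)y']=0$ and $y'=-\sin\theta+O(\delta)$ in $L^2$,
\[
[\mathcal Ny']=-\delta^2\big[\mathcal H(\cos,\omega_0)\sin\big]+o(\delta^2).
\]
On the other hand, $y_1=\frac12$ and $y_j=-G_j\mathcal N_j$ for $j\ge2$. Parseval's identity gives
\[
[\mathcal Ny']=\im\mathcal N_1+2\sum_{j\ge2}j\,|\mathcal N_j|^2\im G_j=-\frac12\im\zeta+\frac{m\delta^2}2\im G(im\omega_0)+o(\delta^2).
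\]
Hence $\im\zeta=\delta^2\Lambda+o(\delta^2)$, and \eqref{zeta} completes the proof.
\end{proof}

In the applications, all gains near the tangency are Hurwitz for $\nu>0$. A counterexample therefore appears whenever $\Lambda>0$.

\subsection{Proof of Theorem~\ref{thm:counter} (a)}
Put $W(s)=s(1+e^{-\tau s})$, so that $\Delta=s^2+1+\nu s+W$ and $N=1-W$. For $|k|<1$, zero is not a root of $\Delta+kN$, and
\[
\frac{\Delta+kN}s=s+\frac{1+k}s+\nu+(1-k)(1+e^{-\tau s}).
\]
The right-hand side has real part at least $\nu$ for $\re s\ge0$, $s\ne0$. So $k$ is Hurwitz for all $\nu>0$ and $\tau\ge0$.

Now take $\tau=\pi$ and $\nu=k=0$. The same formula shows that $i\omega$ is a root if and only if $\cos\pi\omega=-1$ and $\omega=1/\omega$, that is, $\omega=\pm1$. At $s=i$ we have $N=1$, $R_s=(2+\pi)i$ and $R_\nu=i$. Assumption~\ref{ass} thus holds with $\omega_0=\varrho=1$. Finally, $W(2i)=4i$ gives
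\[
G(2i)=\frac{1-4i}{-3+4i}=\frac{-19+8i}{25}.
\]
Lemma~\ref{lem:bif}, with $m=2$ and $\mathcal H=0$, gives a periodic solution for $\varphi=\delta g_2$ and $\nu=\frac{16}{25}\delta^2+o(\delta^2)>0$. For small $\delta$ we have $|\varphi'|\le\frac12$. \qed

\subsection{Completing the proof of Theorem~\ref{thm:counter}}
In the remaining cases the characteristic function is $P+kN$, with
\[
\begin{array}{lll}
\text{(b)}&P=s+a+\frac\pi2e^{-s},&N=e^{-\sigma s}+ce^{-s},\\[2pt]
\text{(c)}&P=(1+\sigma s)(s+a+\frac\pi2e^{-s}),&N=1+ce^{-s},\\[2pt]
\text{(d)}&P=(s^2+1)(s+1)+as,&N=(s^2+s+2)e^{-\sigma s}.
\end{array}
\]
Put $R=P/N$ and $h(\omega)=\im\big(P(i\omega)\overline{N(i\omega)}\big)$. For $a=\sigma=0$, the function $P$ has simple roots $\pm i\omega_*$, and its other roots have negative real part. The data at $s=i\omega_*$ are as follows:
\[
\begin{array}{c|c|c|c|c|c}
&\omega_*&R_s=i\gamma&\im R_a&h(\omega)&h''(\omega_*)\\ \hline
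\text{(b), (c)}&\pi/2&i\pi/2&c/(1+c^2)&\omega(1+c\cos\omega)-\frac\pi2\sin\omega&\frac\pi2-\frac4\pi\\
\text{(d)}&1&2i&1/2&\omega(1-\omega^2)^2&8
\end{array}
\]
In particular, $\gamma$, $\im R_a$ and $h''(\omega_*)$ are positive, and $h(\omega_*)=h'(\omega_*)=0$.

Choose $\eta_0>0$ such that the other roots have real part less than $-\eta_0$. For small $k$, $a$ and $\sigma\ge0$, the roots of $P+kN$ in $\re s\ge-\eta_0$ are uniformly bounded. By Rouch\'e's theorem they form a single pair $\lambda,\bar\lambda$, with $\lambda$ near $i\omega_*$ and smooth in the parameters. Differentiating $R(\lambda)+k=0$ at $k=a=\sigma=0$ gives
\[
\re\lambda_k=0,\qquad\re\lambda_{kk}=-\frac{h''(\omega_*)}{\gamma^3|N(i\omega_*)|^2}<0,\qquad\re\lambda_a=-\frac{\im R_a}\gamma<0.
\]
By the implicit function theorem, for small $\sigma$ there are small $k_\sigma,a_\sigma$ at which $\re\lambda=\re\lambda_k=0$. Near the origin, $\re\lambda$ is concave in $k$ and strictly decreasing in $a$. Hence there is a $k_0>0$ such that all gains with $|k-k_\sigma|\le k_0$ are Hurwitz for $a=a_\sigma+\nu$ and small $\nu>0$. Furthermore, $\Delta=P|_{a=a_\sigma+\nu}+k_\sigma N$ satisfies Assumption~\ref{ass}, with $\omega_0$ close to $\omega_*$.

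The sign of $\im G(im\omega_0)$ is opposite to that of $h(m\omega_0)$, where $h$ is now evaluated at $(a_\sigma,\sigma)$. For large $\omega$, uniformly in small $\sigma$,
\[
h(\omega)=\begin{cases}
\omega(\cos\sigma\omega+c\cos\omega)+O(1)&\text{in (b)},\\
-c\sigma\omega^2\sin\omega+O(\omega)&\text{in (c)},\\
\omega^5\cos\sigma\omega+O(\omega^4)&\text{in (d)}.
\end{cases}
\]
In (b) and (d), choose $m$ with $|m\omega_0\sigma-\pi|\le\omega_0\sigma$. Since $c<1$, we get $h(m\omega_0)<0$ for small $\sigma$. In (c), the number $\omega_0$ is close to $\pi/2$, so there are arbitrarily large $m$ with $\sin m\omega_0\ge\frac12$. Again $h(m\omega_0)<0$ for a suitable $m\ge2$.

Thus $\Lambda>0$ in Lemma~\ref{lem:bif} with $\mathcal H=0$. For small $\delta$, the function $\varphi(y)=k_\sigma y+\delta g_m(y)$ is a periodic counterexample. In (c), the first component of the periodic solution is $(1+\sigma\partial_t)$ applied to the function given by the lemma. \qed

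\subsection{Proof of Theorem~\ref{thm:my}}
Here we let the gradient follow the curved boundary $\partial_H$ rather than its tangent. Since $\psi(0)=\pi/2$, $\psi'(0)=c$ and $\psi''(0)>0$, there are $\kappa_1,r_0>0$ such that
\begin{equation}\label{parab}
\Big(r+r',\ \frac\pi2+cr\Big)\in\Omega\qquad\text{whenever }|r|\le r_0\text{ and }r'>-2\kappa_1r^2.
\end{equation}
Take $\Delta=s+\nu+\frac\pi2e^{-s}$ and $N=1+ce^{-s}$. By the table above, Assumption~\ref{ass} holds with $\omega_0=\pi/2$. As $c<1$, the operator $N(\omega\partial_\theta)$ is invertible on $C(\mathbb T)$, and we can define
\[
\mathcal H(y,\omega)=-\kappa_1\,x\,g_m'(y)^2,\qquad x=N(\omega\partial_\theta)^{-1}y=\sum_{l\ge0}(-c)^ly(\cdot-l\omega).
\]
For $y=\cos\theta$ and $\omega=\omega_0$, we have $x=(\cos\theta-c\sin\theta)/(1+c^2)$. Using $T_m'(\cos\theta)\sin\theta=m\sin m\theta$, we find
\[
\Lambda=m\im G(im\omega_0)+\frac{\kappa_1c\,m^2}{1+c^2}.
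\]
The first term is bounded in $m$, so we can fix $m$ with $\Lambda>0$. For small $\delta$, Lemma~\ref{lem:bif} gives $\nu>0$ and a periodic solution with $|x|\le(1+c^2)^{-1/2}+O(\delta)<1$.

It remains to extend the nonlinearity to the plane. Let $\chi$ be smooth and compactly supported, with $\chi=1$ on $[-2,2]$. Let $\rho$ be smooth with $\rho=0$ on $[-1,1]$, $0\le\rho'\le1$, and $\rho'(x)=1$ for $|x|\ge2$. With $y=x+cx_1$, put
\[
f(x,x_1)=\nu x+\frac\pi2x_1+\rho(x)+\chi(x)\big(\delta g_m(y)-\kappa_1\delta^2x\,g_m'(y)^2\big).
\]
The periodic solution satisfies $\dot x+f(x(t),x(t-1))=0$. The gradient of $f$ has the form in \eqref{parab}, with $r=O(\delta)$ and $r'$ bounded. For $|x|\ge2$, we have $r'=1+O(\delta)$. For $|x|\le2$,
\[
r=\delta g_m'(y)(1+O(\delta)),\qquad r'\ge\nu-\kappa_1\delta^2g_m'(y)^2\ge\nu-2\kappa_1r^2.
\]
For small $\delta$, the gradient therefore stays in a compact subset of $\Omega$. \qed

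\section{Discussion}
We have answered R\u asvan's question for his model equation, and we have found the orders and numbers of delays for which Kalman's conjecture holds. The two sides of the classification meet at the first-order equations whose line of gains is tangent to the Hopf curve. Theorem~\ref{thm:first} applies to these equations. Yet a small second delay, a fast filter, or a small departure from the Lur'e structure produces a periodic solution nearby.

Two questions about the Aizerman property remain. The first concerns \eqref{first} with $c_0c_1<0$, which includes the feedback $\varphi(x(t)-x(t-1))$. Lemma~\ref{lem:zf} uses the slope restriction in an essential way, and we do not know whether the sector condition suffices. The second concerns scalar second-order equations in which $\varphi$ depends on $x(t)$ alone. These are not among our counterexamples, and their delay-dependent problem is not decided here.

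\end{document}
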